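\documentclass[12pt]{article}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\norm}{\Vert}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\underbar{Note}{\hskip 0.1in}}

\title{RESIDUALS AND LEHMANN BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The Ritz method cannot be trusted in a gap of the essential spectrum
of a self-adjoint operator $M$, because the truncated matrices may
have eigenvalues there which approximate nothing. Two of the remedies
look quite different. Davies, \cite{dav}, minimizes the residual
$\norm Mv-sv\norm$ over a trial space and studies the minimum as a
function of $s$. Zimmermann and Mertins, \cite{zm}, follow Lehmann,
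\cite{le}, and solve a matrix eigenvalue problem. Davies and Plum
proved that the two procedures give identical bounds,
\cite[Theorem 11]{dp}.

We deduce their theorem from one fact of plane geometry: a point is
equidistant from the ends of a segment when its projection is the
midpoint, and otherwise is nearer to the end on the same side as its
projection. No matrix calculation is needed. The argument gives the
upper and lower bounds together, and shows at the same time that the
equations defining them have unique solutions. It also yields, without
induction, the extension to further eigenvalues due to Barrenechea,
Boulton and Boussa\"{\i}d, \cite{bbb}.

\section{The Two Methods}

Let $M$ be a self-adjoint operator, possibly unbounded, in a real or
complex Hilbert space $\cM$. Let $\cL_n$ be a subspace of its domain
with basis $v_1,\dots,v_n$, and let $S$ be the unit sphere of $\cL_n$.
Fix real numbers $\nu<\mu$. We assume throughout that $\cL_n$ contains
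no eigenvector of $M$ with eigenvalue $\nu$ or $\mu$, and that
\begin{equation}
\nu<\max_{v\in S}\langle Mv,v\rangle,\qquad
\min_{v\in S}\langle Mv,v\rangle<\mu. \label{A}
\end{equation}
In \cite{dp} it is supposed in addition that $\nu$ and $\mu$ are not
eigenvalues at all, and that $(\nu,\mu)$ contains just one point of
$\Spec(M)$, an eigenvalue $m$. As in \cite{bbb}, these extra
conditions play no part in the equivalence.

The first method uses the function
\[
F_n(s)=\min_{v\in S}\norm Mv-sv\norm .
\]
One solves the equations
\begin{equation}
F_n(s)=s-\nu,\qquad F_n(t)=\mu-t, \label{E}
\end{equation}
and takes $s+F_n(s)$ and $t-F_n(t)$ as upper and lower bounds on $m$.

The second method uses the eigenvalue problem
\begin{equation}
(\langle Mv_i-\rho v_i,v_k\rangle)_{i,k}\;x=
\tau\,(\langle Mv_i-\rho v_i,Mv_k-\rho v_k\rangle)_{i,k}\;x. \label{L}
\end{equation}
Its bounds are $\nu+1/\tau^+$ and $\mu+1/\tau^-$, where $\tau^+$ is the
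largest eigenvalue for $\rho=\nu$ and $\tau^-$ is the smallest for
$\rho=\mu$. In both cases the matrices are Hermitian and the one on the
right is positive definite. The Rayleigh quotient of (\ref{L}) is the
real number
\[
T_\rho(v)=\frac{\langle Mv-\rho v,v\rangle}{\norm Mv-\rho v\norm^2},
\]
so Rayleigh's principle and (\ref{A}) give
\begin{equation}
\tau^+=\max_{v\in S}T_\nu(v)>0,\qquad
\tau^-=\min_{v\in S}T_\mu(v)<0. \label{R}
\end{equation}

The earlier proofs of the equivalence are already short, and what we
save is steps rather than machinery. Davies and Plum, who point to
\cite[Theorem 6]{dav} as a related result, start from a solution of the
first equation in (\ref{E}). They expand one Gram matrix in terms of
three others, substitute the equation, and recognize an extreme value
of $T_\nu$. They then repeat the calculation for the second equation.
The solvability of (\ref{E}) comes from a separate monotonicity
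argument under two further hypotheses, \cite[Lemma 7]{dp}. The same
expansion is used in \cite[Section 3.1]{bbb}, where a second
calculation supplies the converse. All of these steps are replaced
below by one comparison of distances, which involves a single vector
and makes no reference to $F_n$.

\section{The Davies-Plum Theorem}

In this section and the next, $\rho$ stands for either $\nu$ or $\mu$.

\begin{lemma}\label{mid}
Let $v\in S$ and $h\in\R$. Then $\norm Mv-(\rho+h)v\norm$ is greater
than, equal to or less than $|h|$ according as $hT_\rho(v)$ is less
than, equal to or greater than $1/2$.
\end{lemma}

\Proof Put $w=Mv-\rho v\not=0$. We are comparing the distances of the
point $hv$ from $w$ and from $0$. By Pythagoras' theorem their order is
unchanged if $hv$ is replaced by its orthogonal projection onto the
line through $0$ and $w$. That projection is $hT_\rho(v)\,w$, by the
definition of $T_\rho$, and the midpoint is $\frac12 w$.

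\begin{theorem}\label{main}
Each of the equations (\ref{E}) has exactly one solution, namely
\[
s=\nu+\frac{1}{2\tau^+},\qquad t=\mu+\frac{1}{2\tau^-},
\]
and
\[
s+F_n(s)=\nu+\frac{1}{\tau^+},\qquad t-F_n(t)=\mu+\frac{1}{\tau^-}.
\]
\end{theorem}

\Proof We have $F_n(\rho+h)=|h|$ if and only if
$\norm Mv-(\rho+h)v\norm\geq|h|$ for all $v\in S$, with equality for
some $v$. By Lemma \ref{mid} this is the same as
\[
\max_{v\in S}\,hT_\rho(v)=1/2 .
\]
The equations (\ref{E}) are the cases $\rho=\nu$, $h=s-\nu\geq0$ and
$\rho=\mu$, $h=t-\mu\leq0$. By (\ref{R}) the maximum equals $h\tau^+$
in the first case and $h\tau^-$ in the second, so $h=1/(2\tau^\pm)$,
which has the required sign. In each case the bound equals $\rho+2h$.

\medskip
\Note In algebraic form Lemma \ref{mid} reads off the sign of
\[
\norm w-hv\norm^2-h^2=(1-2hT_\rho(v))\,\norm w\norm^2 .
\]
When $\rho=\nu$ and $h=F_n(s)=s-\nu$, this is the identity at which
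Davies and Plum arrive. Some form of it is unavoidable, since its
vanishing is the case $n=1$ of the theorem. Leaving $h$ free is what
makes the argument reversible and indifferent to the sign of $h$.

\section{Two Consequences}

Nothing in this section is needed for Theorem \ref{main}. Both results
are known, and we include them to show how little extra work they
require.

For $1\leq j\leq n$ put
\[
F_n^j(s)=\min_V\,\max_{v\in V\cap S}\norm Mv-sv\norm,
\]
where $V$ runs over the $j$-dimensional subspaces of $\cL_n$. Counting
multiplicities, let $\tau_j^+$ be the $j$th largest eigenvalue of
(\ref{L}) for $\rho=\nu$, and $\tau_j^-$ the $j$th smallest for
$\rho=\mu$. The Courant-Fischer theorem states that
\[
\tau_j^+=\max_V\,\min_{v\in V\cap S}T_\nu(v),\qquad
\tau_j^-=\min_V\,\max_{v\in V\cap S}T_\mu(v),
\]
and all the extrema written here are attained. The following relation
is obtained by induction on $j$ in \cite[Section 3.2]{bbb}. We instead
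pass a comparison for single vectors through the min-max formula. This
is a standard device, which is applied to other pairs of eigenvalue
bounds in \cite{bea,bh}.

\begin{theorem}
The equation $F_n^j(s)=s-\nu$ is soluble if and only if $\tau_j^+>0$,
and its only solution is then $s=\nu+1/(2\tau_j^+)$. The equation
$F_n^j(t)=\mu-t$ is soluble if and only if $\tau_j^-<0$, and its only
solution is then $t=\mu+1/(2\tau_j^-)$.
\end{theorem}

\Proof By Lemma \ref{mid}, $F_n^j(\rho+h)\leq|h|$ if and only if
$hT_\rho\geq1/2$ throughout $V\cap S$ for some $V$. The same holds with
both inequalities strict. Hence $F_n^j(\rho+h)=|h|$ if and only if
\[
\max_V\,\min_{v\in V\cap S}\,hT_\rho(v)=1/2 .
\]
The left side is $h\tau_j^+$ when $\rho=\nu$, $h\geq0$, and is
$h\tau_j^-$ when $\rho=\mu$, $h\leq0$.

\medskip
We next confirm that the common values in Theorem \ref{main} do enclose
the eigenvalue. These are the bounds of \cite{le,zm}, which reduce for
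$n=1$ to those of Temple and Kato, \cite{kato}.

\begin{theorem}\label{encl}
If $\Spec(M)\cap(\nu,\mu)=\{m\}$ then
\[
\mu+\frac{1}{\tau^-}\leq m\leq\nu+\frac{1}{\tau^+}.
\]
\end{theorem}

\Proof Put $h=1/(2\tau^+)$ and $s=\nu+h$. Theorem \ref{main} provides
$v\in S$ with $\norm Mv-sv\norm=h$. Thus $(\lambda-s)^2-h^2$ has
integral zero with respect to the spectral measure of $v$. If
$m>\nu+2h$ then this function is positive on
$\Spec(M)\setminus\{\nu\}$, and it vanishes at $\nu$. The measure is
therefore concentrated at $\nu$, so $Mv=\nu v$, which was excluded. The
lower bound follows on replacing $M$, $\nu$, $\mu$ by $-M$, $-\mu$,
$-\nu$.

\section{An Exactly Soluble Example}

We take an operator from \cite[Section 7]{dp}. Let $\cM$ consist of the
functions of mean zero in $L^2(0,\pi)$, let $b$ be the characteristic
function of $(0,\pi/2)$, and put
\[
Mf=bf-\frac{1}{\pi}\int_0^{\pi/2}f(x)\rmd x .
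\]
The functions in $\cM$ supported in the left half of the interval form
the eigenspace for the eigenvalue $1$, and those supported in the right
half form the eigenspace for $0$. Their orthogonal complement is
spanned by $2b-1$, which has eigenvalue $m=1/2$. Let $\cL_n$ be the span
of $\cos x,\dots,\cos nx$. No non-zero element of $\cL_n$ vanishes on
an interval, so we may choose $\nu=0$ and $\mu=1$, even though both are
eigenvalues of infinite multiplicity.

For $n=1$ and $v=\sqrt{2/\pi}\,\cos x$ one finds that
\[
\langle Mv,v\rangle=\frac12,\qquad
\norm Mv\norm^2=\norm Mv-v\norm^2=\frac12-\frac{2}{\pi^2}.
\]
Hence $1/\tau^\pm=\pm(1-4/\pi^2)$. On the other hand
\[
F_1(s)^2=s^2-s+\frac12-\frac{2}{\pi^2},
\]
so the solutions of (\ref{E}) are $s=1/2-2/\pi^2$ and $t=1/2+2/\pi^2$,
in agreement with Theorem \ref{main}. Either method yields
\[
\frac{4}{\pi^2}\leq m\leq1-\frac{4}{\pi^2}.
\]

\begin{thebibliography}{9}

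\bibitem{bbb} G.R. Barrenechea, L. Boulton and N. Boussa\"{\i}d:
Eigenvalue enclosures. arXiv:1306.5354, version of February 2014.

\bibitem{bea} C. Beattie: Harmonic Ritz and Lehmann bounds.
Electron. Trans. Numer. Anal. 7 (1998) 18--39.

\bibitem{bh} L. Boulton and A. Hobiny: On the quality of complementary
bounds for eigenvalues. arXiv:1311.5181.

\bibitem{dav} E.B. Davies: Spectral enclosures and complex resonances
for general self-adjoint operators. LMS J. Comput. Math. 1 (1998)
42--74.

\bibitem{dp} E.B. Davies and M. Plum: Spectral pollution.
IMA J. Numer. Anal. 24 (2004) 417--438; arXiv:math/0302145.

\bibitem{kato} T. Kato: On the upper and lower bounds of eigenvalues.
J. Phys. Soc. Japan 4 (1949) 334--339.

\bibitem{le} N.J. Lehmann: Optimale Eigenwerteinschlie{\ss}ungen.
Numer. Math. 5 (1963) 246--272.

\bibitem{zm} S. Zimmermann and U. Mertins: Variational bounds to
eigenvalues of self-adjoint eigenvalue problems with arbitrary
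spectrum. Z. Anal. Anwendungen 14 (1995) 327--345.

\end{thebibliography}
\end{document}
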